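\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corr}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\kk}{\mathrm{KK}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}

\title{The canonical trace and the $\gamma$-element of a Kazhdan group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
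The Kadison--Kaplansky conjecture for a torsion-free linear group would follow
if the $\gamma$-element preserved the canonical trace on K-theory. We construct
a real-valued index on equivariant KK-theory with coefficients in a finite von
Neumann algebra. With it we show that, for every group containing an infinite
Kazhdan subgroup, the class of the trace in KK-theory with real coefficients
factors through no proper algebra. So localizing at the trace does not remove
the obstruction coming from property (T). We then prove that, for cocompact
lattices of any rank, the $\gamma$-element nevertheless preserves all MF dual
traces on the K-theory of crossed products. As an application, we reduce the
Kadison--Kaplansky conjecture for discrete subgroups of semisimple Lie groups to
a matrix approximation property of one homogeneous action. We do not prove that
property.
\end{abstract}

\tableofcontents

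\section{Introduction}

This paper is concerned with the action of the $\gamma$-element on traces. Each
part of this introduction describes the known situation first and our
contribution afterwards. Throughout, $\Gamma$ and $\Lambda$ are countable
groups, $\tau$ is the canonical trace on a reduced group $C^*$-algebra, and
tensor products of $C^*$-algebras are minimal.

\subsection*{The trace formula}

Mao \cite{Mao} develops groupoid Roe algebras in order to prove permanence
results for the Baum--Connes conjecture without using a $\gamma$-element. When
a $\gamma$-element does exist, as it does for discrete subgroups of connected
Lie groups, the conjecture says exactly that $\gamma$ acts as the identity on
K-theory. Its best known consequence needs only the \emph{trace formula}
\begin{equation}\label{trace formula}
\tau_*(\gamma\cdot x)=\tau_*(x),\qquad x\in K_0(C_r^*\Gamma).
\end{equation}
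For torsion-free $\Gamma$, this formula implies the Kadison--Kaplansky
conjecture: $C_r^*\Gamma$ has no projection other than $0$ and $1$.

The Baum--Connes and Kadison--Kaplansky conjectures have recently been
disproved for general groups \cite{OpenAI}; see also \cite{Yu}. For cocompact
lattices, the Baum--Connes conjecture without coefficients has just been proved
by Ma--Tiwari--Yu \cite{MTY}. It remains open for general discrete subgroups of
Lie groups, and with coefficients for lattices of higher rank.

\subsection*{The obstruction from property (T)}

\subsubsection*{Integer coefficients}
If $\Gamma$ is an infinite Kazhdan group, the Kazhdan projection shows that
$\gamma\neq1$ in $\kk^\Gamma(\C,\C)$. Skandalis \cite{Sk} showed that this
obstruction can persist for the reduced algebra, by letting the Kazhdan
projection act in the conjugation representation.

\subsubsection*{Real coefficients}
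Antonini--Azzali--Skandalis \cite{AAS1,AAS2} defined groups
$\kk^\Gamma_\R(A,B)$ by taking coefficients in larger and larger
$\mathrm{II}_1$ factors. The trace defines an idempotent
$[\tau]\in\kk^\Gamma_\R(\C,\C)$, at which they localize the Baum--Connes
conjecture. Multiplication by $[\tau]$ kills the class of the Kazhdan
projection, and the identity $\gamma\otimes[\tau]=[\tau]$ would imply
\eqref{trace formula}. One might therefore hope to reach lattices of higher
rank through this identity. Our main theorem shows that it fails for every
infinite Kazhdan group, however large the factor is chosen.

For a finite von Neumann algebra $N$ and a homomorphism
$\sigma:\Gamma\to U(N)$, let $[\sigma]\in\kk^\Gamma(\C,N)$ be the class of the
Hilbert module $N$ with $\Gamma$ acting through $\sigma$.

\begin{thm}\label{main obstruction}
Let $\Gamma$ contain a subgroup $\Gamma_0$ with property (T). Let $N$ be a von
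Neumann algebra with a faithful normal tracial state, and let
$\sigma:\Gamma\to U(N)$ be a homomorphism. Then there is a group homomorphism
\[m_\sigma:\kk^\Gamma(\C,N)\to\R\]
with the following properties.
\begin{enumerate}
\item $m_\sigma([\sigma])=1$.
\item Let $Y$ be a second countable locally compact $\Gamma$-space with no
$\Gamma_0$-invariant probability measure, and let $A$ be a separable
$\Gamma\ltimes Y$-$C^*$-algebra. Then $m_\sigma(\beta\otimes_A\alpha)=0$ for
all $\beta\in\kk^\Gamma(\C,A)$ and $\alpha\in\kk^\Gamma(A,N)$.
\end{enumerate}
\end{thm}

\begin{corr}\label{main corollary}
Let $\Gamma$ contain an infinite subgroup with property (T).
\begin{enumerate}
\item No nonzero integer multiple of $[\tau]$ has the form
$\beta\otimes_A\alpha$ with $A$ proper, $\beta\in\kk^\Gamma(\C,A)$ and
$\alpha\in\kk_\R^\Gamma(A,\C)$. In particular, if $\Gamma$ has a
$\gamma$-element, then $\gamma\otimes[\tau]\neq[\tau]$.
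\item If $\Gamma$ has a $\gamma$-element and satisfies \eqref{trace formula},
then the natural map
\[\kk_\R(C_r^*\Gamma,\C)\to\mathrm{Hom}(K_0(C_r^*\Gamma),\R)\]
is not injective.
\end{enumerate}
\end{corr}

Part (2) applies to cocompact lattices in $Sp(n,1)$ for $n\geq2$ and in
$SL_n(\R)$ for $n\geq3$. So the universal coefficient theorem with real
coefficients fails for exact $C^*$-algebras.

The use of the conjugation representation is Skandalis's idea. What we add is
lemma \ref{finite trace}, which shows that the resulting fixed vectors can be
counted over the relative commutant $N\cap\sigma(\Gamma_0)'$. This works for
every cycle and every $N$, and needs no Akemann--Ostrand property.

\subsection*{Lattices of higher rank}

\subsubsection*{Trivial coefficients}
The proof in \cite{MTY} bounds the norm of a convolution operator by the
$\ell^2$-norm of its coefficients and then applies Lafforgue's Banach
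KK-theory. For general coefficient algebras, strong property (T) obstructs this
kind of argument \cite{Laf}.

\subsubsection*{Non-trivial coefficients}
Theorem \ref{main obstruction} rules out a homotopy of Kasparov cycles between
the two sides of \eqref{trace formula}. Matrix approximation gives a different
route. MF traces are recalled in definition \ref{defn MF}.

\begin{thm}\label{main MF}
Let $\Lambda$ be an exact group which has a $\gamma$-element and satisfies
\eqref{trace formula}, for example a cocompact lattice in a connected linear
semisimple Lie group. Let $A$ be a separable unital $\Lambda$-$C^*$-algebra
with an invariant tracial state whose dual trace $\theta$ on
$A\rtimes_{\max}\Lambda$ is MF. Then
\[\theta_*(\gamma\cdot x)=\theta_*(x),\qquad x\in K_0(A\rtimes_r\Lambda).\]
In particular, every value of $\theta_*$ is attained on the image of the
assembly map.
\end{thm}

A discrete subgroup need not lie in a cocompact lattice, but it acts on the
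quotient by one. This gives the following reduction.

\begin{thm}\label{main reduction}
Let $G$ be a connected linear semisimple Lie group and $\Gamma\subseteq G$ be a
discrete subgroup. Assume that, for some cocompact lattice
$\Lambda\subseteq G$, the dual trace of the invariant probability measure on
$C(G/\Lambda)\rtimes_{\max}\Gamma$ is MF. Then $\Gamma$ satisfies
\eqref{trace formula}. If $\Gamma$ is torsion-free, it satisfies the
Kadison--Kaplansky conjecture.
\end{thm}

These results fall short of the Kadison--Kaplansky conjecture for linear
groups. Theorem \ref{main reduction} is conditional, and we have not verified
its hypothesis for any non-uniform lattice of higher rank. Theorem
\ref{main obstruction} excludes a method of proof and does not disprove the
conjecture.

Section \ref{sec prelim} collects the results that we cite. Section
\ref{sec index} constructs $m_\sigma$ and proves theorem \ref{main obstruction}
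and corollary \ref{main corollary}. Section \ref{sec MF} proves theorems
\ref{main MF} and \ref{main reduction}.

\section{Preliminaries}\label{sec prelim}

\subsection{\texorpdfstring{$\gamma$}{Gamma}-elements}

An element $y\in\kk^\Gamma(\C,\C)$ acts on $K_*(A\rtimes_r\Gamma)$ by
$y\cdot x=x\otimes j_r(1_A\otimes y)$, where $j_r$ is the reduced descent. The
exterior product is commutative, so this action commutes with the maps induced
by equivariant *-homomorphisms and equivariant Morita equivalences \cite{Kas}.
For non-separable $A$, the action is defined by passing to the limit over the
separable invariant subalgebras. If $\Gamma$ acts trivially on $D$, we obtain
an action on $K_*(D\otimes C_r^*\Gamma)$ which is natural in $D$.

\begin{defn}
A $\gamma$-element of $\Gamma$ is a class
$\gamma=\beta\otimes_A\alpha\in\kk^\Gamma(\C,\C)$, where $A$ is a separable
proper $\Gamma$-$C^*$-algebra, whose pullback to every proper $\Gamma$-space
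is $1$.
\end{defn}

\begin{prop}\label{cited facts}
\begin{enumerate}
\item \textnormal{\cite{Tu}} A $\gamma$-element acts on
$K_*(A\rtimes_r\Gamma)$ as an idempotent whose range is the image of the
assembly map.
\item \textnormal{\cite{Kas}} A connected Lie group $G$ has a class
$\gamma_G\in\kk^G(\C,\C)$ whose restriction to every discrete subgroup is a
$\gamma$-element.
\item \textnormal{(Atiyah; see \cite{Luck})} If $\Gamma$ is torsion-free, then
$\tau_*$ is integer-valued on the image of the assembly map in
$K_0(C_r^*\Gamma)$.
\item \textnormal{\cite{GHW}} Countable linear groups are exact.
\item \textnormal{\cite[Theorem 1.1]{MTY}} For a cocompact lattice in a
connected semisimple Lie group, the assembly map with trivial coefficients is
an isomorphism.
\end{enumerate}
\end{prop}

By (1), (2), (4) and (5), cocompact lattices in connected linear semisimple Lie
groups satisfy the hypotheses on $\Lambda$ in theorem \ref{main MF}. By (1),
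(3) and the faithfulness of $\tau$, formula \eqref{trace formula} implies the
Kadison--Kaplansky conjecture for torsion-free groups.

\subsection{Traces and real coefficients}

A densely defined lower semicontinuous trace $\theta$ on a $C^*$-algebra $D$
induces a homomorphism $\theta_*:K_0(D)\to\R$. The dual trace of an invariant
trace on $A$ is its composite with the canonical conditional expectation from
the crossed product onto $A$. We use the same letter for it on the full and the
reduced crossed product.

The group $\kk^\Gamma_\R(A,B)$ is the limit of the groups
$\kk^\Gamma(A,B\otimes N)$, where $N$ runs over $\mathrm{II}_1$ factors with
trivial action \cite{AAS1,AAS2}. Two classes agree in the limit when they
become equal after unital embeddings into a common factor. The class $[\tau]$
is represented by $[\lambda]$, where $\lambda:C_r^*\Gamma\to N$ is any unital
trace-preserving *-homomorphism.

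If $\Gamma$ has property (T), there is a projection $p\in C^*_{\max}\Gamma$
which acts in every unitary representation as the orthogonal projection onto
the fixed vectors \cite{AW}. This is the Kazhdan projection.

\section{The multiplicity index}\label{sec index}

After composing with the restriction from $\Gamma$ to $\Gamma_0$, it suffices
to prove theorem \ref{main obstruction} for $\Gamma=\Gamma_0$. So, until the
end of its proof, $\Gamma$ has property (T). We fix $N$, its trace $\tr$, and
$\sigma$.

\textbf{Notation}: write $L^2=L^2(N,\tr)$, with $N$ acting on the left, and put
\[R(g)\eta=\eta\,\sigma(g)^{-1},\qquad N_0=N\cap\sigma(\Gamma)'.\]
Then $R$ is a unitary representation on $L^2$ which commutes with the left
action of $N$ and with the right action of $N_0$. Let $e$ be the projection
onto $L^2(N_0)$.

The fixed vectors of $g\mapsto\sigma(g)R(g)$ form exactly $L^2(N_0)$. Indeed,
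the projection of $x\in N$ onto the fixed vectors lies in the closed convex
hull of the elements $\sigma(g)x\sigma(g)^{-1}$. It therefore lies in $N$, and
hence in $N_0$.

The basic construction $\langle N,e\rangle$ is the commutant of the right
action of $N_0$. It carries a normal semifinite trace $\Tr$ with
$\Tr(aeb)=\tr(ab)$ for $a,b\in N$; see \cite[Appendix F]{BO}. We define
\[C=C^*(N,R(\Gamma))\subseteq\langle N,e\rangle,\qquad
J=\overline{\{c\in C:\Tr|c|<\infty\}}.\]
Then $J$ is a closed ideal of $C$, and $\Tr$ is a densely defined lower
semicontinuous trace on $J$.

\subsection{Fixed vectors}

Let $E$ be a Hilbert $N$-module with a unitary representation $\pi$ of
$\Gamma$. The Hilbert space $\calH=E\otimes_NL^2$ is a normal right $N$-module.
It carries the unitary representation
\[U(g)\eta=\pi(g)\eta\,\sigma(g)^{-1}.\]
Let $P$ be the projection onto its fixed vectors. For $\xi\in E$, let
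$L_\xi:L^2\to\calH$ be the map $\eta\mapsto\xi\otimes\eta$. It is right
$N$-linear and $L_\xi^*L_\xi=\langle\xi,\xi\rangle$.

\begin{defn}
An \emph{intertwiner} is a right $N$-linear partial isometry $v:L^2\to\calH$
such that $v\sigma(g)=\pi(g)v$ for all $g\in\Gamma$.
\end{defn}

An intertwiner satisfies $v\sigma(g)R(g)=U(g)v$, and hence $v^*P=ev^*$.

\begin{lem}\label{polar}
For every fixed vector $\eta\in\calH$, there is an intertwiner with range
$\overline{\eta N}$.
\end{lem}
\begin{proof}
The functional $x\mapsto\langle\eta,\eta x\rangle$ on $N$ is normal and
positive. So it equals $x\mapsto\tr(h^2x)$ for a unique positive $h\in L^2$.
Then $\|\eta x\|=\|hx\|_2$ for all $x\in N$. Hence $hx\mapsto\eta x$ extends to
a right $N$-linear partial isometry $v$ with initial space $\overline{hN}$ and
range $\overline{\eta N}$.

Since $\eta\sigma(g)=\pi(g)\eta$, we have $\|\eta\sigma(g)x\|=\|\eta x\|$ for
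all $x$. The uniqueness of $h$ then gives $\sigma(g)^{-1}h\sigma(g)=h$. So
$\overline{hN}$ and its orthogonal complement are invariant under
$\sigma(\Gamma)$, and
\[v\sigma(g)(hx)=v(h\sigma(g)x)=\eta\sigma(g)x=\pi(g)v(hx).\]
Both $v\sigma(g)$ and $\pi(g)v$ vanish on the orthogonal complement.
\end{proof}

\begin{lem}\label{finite trace}
For every $\xi\in E$, the operator $L_\xi^*PL_\xi$ lies in
$\langle N,e\rangle$ and
\[\Tr(L_\xi^*PL_\xi)\leq\tr\langle\xi,\xi\rangle.\]
\end{lem}
\begin{proof}
Choose a maximal family $(v_i)$ of nonzero intertwiners with pairwise
orthogonal ranges, and put $Q=\sum_iv_iv_i^*$. The projection $Q$ commutes with
$\pi(\Gamma)$ and with the right action of $N$. If $\eta$ is fixed, then so is
$(1-Q)\eta$, and this vector vanishes by lemma \ref{polar} and maximality. Thus
\[P=QP=\sum_iv_iev_i^*.\]
The operator $b_i=L_\xi^*v_i$ on $L^2$ is right $N$-linear, so it belongs to
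$N$. We obtain $L_\xi^*PL_\xi=\sum_ib_ieb_i^*$. By normality,
\[\Tr(L_\xi^*PL_\xi)=\sum_i\tr(b_ib_i^*)=\tr(L_\xi^*QL_\xi)
\leq\tr\langle\xi,\xi\rangle.\qedhere\]
\end{proof}

\subsection{Construction of the index}

Let $(E,\pi,F)$ be a cycle for $\kk^\Gamma(\C,N)$. On the Hilbert $C$-module
$X=E\otimes_NC$, we define
\[\tilde U(g)(\xi\otimes c)=\pi(g)\xi\otimes R(g)c.\]
This is a well-defined unitary representation because $R(g)$ commutes with $N$.
Put $\tilde P=\tilde U(p)$, where $p$ is the Kazhdan projection. Under the
identification $X\otimes_CL^2=\calH$, the operators $\tilde U(g)$ and
$\tilde P$ become $U(g)$ and $P$.

\begin{prop}\label{index map}
The pair $(\tilde PX,\tilde P(F\otimes1)\tilde P)$ is a cycle for
$\kk(\C,J)$. This construction defines a group homomorphism
$\mathrm{Ind}_\sigma:\kk^\Gamma(\C,N)\to K_0(J)$.
\end{prop}
\begin{proof}
Since $N\subseteq C$, we have $\calK(E)\otimes1\subseteq\calK(X)$. So
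$(X,F\otimes1)$ is a cycle for $\kk(\C,C)$, and
\[[\tilde U(g),F\otimes1]=([\pi(g),F]\otimes1)(1\otimes R(g))\]
is compact. By linearity and norm continuity, $[\tilde P,F\otimes1]$ is
compact. Hence the compression of $F\otimes1$ to $\tilde PX$ is again a cycle
for $\kk(\C,C)$.

For $\xi\in E$ and $c\in C$, lemma \ref{finite trace} gives
\[\langle\tilde P(\xi\otimes c),\tilde P(\xi\otimes c)\rangle
=c^*(L_\xi^*PL_\xi)c\in J.\]
The elements $x$ with $\langle x,x\rangle\in J$ form the closed submodule
$\overline{XJ}$. So all inner products on $\tilde PX$ lie in $J$, and
$\tilde PX$ is a Hilbert $J$-module. Its algebra of compact operators is the
same over $C$ and over $J$. That algebra is $\sigma$-unital, so $\tilde PX$ is
countably generated over $J$. We therefore have a cycle for $\kk(\C,J)$.

The construction respects direct sums and unitary equivalence. Applied to a
homotopy, that is, to a cycle over $C([0,1],N)$, it gives a cycle over
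$C([0,1],C)$, and it commutes with evaluation at each $t\in[0,1]$. By the
previous paragraph, every inner product takes its value in $J$ at each $t$. So
all inner products lie in $C([0,1],J)$, and we obtain a homotopy of cycles over
$J$.
\end{proof}

\begin{rem}
It is essential that the index lies in $K_0(J)$. The trace $\Tr$ is in general
infinite on $1\in C$, so it does not define a map on $K_0(C)$.
\end{rem}

\subsection{Proof of the obstruction}

\begin{proof}[Proof of theorem \ref{main obstruction}]
Define $m_\sigma=\Tr_*\circ\mathrm{Ind}_\sigma$.

(1) For the cycle $(N,\sigma,0)$, we have $X=C$, and $\tilde P$ is left
multiplication by $e$. So $\mathrm{Ind}_\sigma[\sigma]=[e]$, and $\Tr(e)=1$.

(2) Let $E_\beta$ and $E_\alpha$ be the modules of cycles representing $\beta$
and $\alpha$. Their product is represented on $E=E_\beta\otimes_AE_\alpha$. The
structure map $C_0(Y)\to ZM(A)$ gives a non-degenerate equivariant
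representation of $C_0(Y)$ on $E_\beta$, hence on $E$ and on $\calH$. On
$\calH$ it commutes with the right action of $N$, so it is covariant for $U$. A
fixed unit vector $\eta$ would then define an invariant probability measure
$f\mapsto\langle\eta,f\eta\rangle$ on $Y$. Thus $P=0$. Since $C$ acts
faithfully on $L^2$, we get $\tilde P=0$, and the index vanishes.
\end{proof}

\begin{proof}[Proof of corollary \ref{main corollary}]
Let $\Gamma_0\subseteq\Gamma$ be an infinite subgroup with property (T).

(1) A proper $\Gamma$-space has no $\Gamma_0$-invariant probability measure,
because every compact subset has infinitely many pairwise disjoint translates.
Suppose that $k[\tau]=\beta\otimes_A\alpha$ with $A$ proper. After enlarging
the factor, we have $k[\lambda]=\beta\otimes_A\alpha'$ in $\kk^\Gamma(\C,N)$
for some $\alpha'\in\kk^\Gamma(A,N)$. Applying $m_\lambda$ for this $N$ gives
$k=0$. The class $\gamma\otimes[\tau]$ has the stated form by the definition of
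a $\gamma$-element.

(2) Regard $\lambda$ as a class in $\kk(C_r^*\Gamma,N)$ and put
$z=(1-j_r(\gamma))\otimes_{C_r^*\Gamma}[\lambda]$. It induces the map
$x\mapsto\tau_*(x)-\tau_*(\gamma\cdot x)$, which is zero by
\eqref{trace formula}. Its pullback to
$\kk(C^*_{\max}\Gamma,N)=\kk^\Gamma(\C,N)$ is
$[\lambda]-\gamma\otimes[\lambda]$. By (1), this class remains nonzero in every
larger factor.
\end{proof}

\section{The trace formula with coefficients}\label{sec MF}

In this section, $\Lambda$ is an exact group which has a $\gamma$-element and
satisfies \eqref{trace formula}. We write $B=C_r^*\Lambda$.

\subsection{MF traces}

\begin{defn}\label{defn MF}
A tracial state $\theta$ on a separable unital $C^*$-algebra $D$ is \emph{MF}
if there is a unital *-homomorphism
\[\varphi:D\to\textstyle\prod_nM_{k_n}\big/\bigoplus_nM_{k_n}\]
such that $\theta=\tr_\omega\circ\varphi$. Here $\tr_\omega$ is the limit of
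the normalized traces along a free ultrafilter $\omega$.
\end{defn}

\begin{ex}\label{example MF}
Let $\Lambda$ be residually finite and act on a compact metrizable space $Z$.
Let $\nu$ be a weak-* limit of finitely supported invariant probability
measures. Then the dual trace of $\nu$ on $C(Z)\rtimes_{\max}\Lambda$ is MF.

To see this, approximate the weights by rational numbers. This gives finite
$\Lambda$-sets $S_n$ with equivariant maps to $Z$ under which the uniform
measures converge to $\nu$. Choose a decreasing sequence of finite index normal
subgroups $\Lambda_n$ with trivial intersection. The normalized traces of the
covariant representations on $\ell^2(S_n\times\Lambda/\Lambda_n)$ converge to
the dual trace.

This covers Bernoulli shifts, and the Haar measure for actions on tori by
automorphisms.
\end{ex}

The next proof uses exactness to pass to finite-dimensional coefficients. This
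device is standard in the theory of MF algebras; compare \cite{HT}.

\begin{prop}\label{trivial action}
Let $\theta$ be an MF trace on $D$, and let $\Lambda$ act trivially on $D$.
Then
\[(\theta\otimes\tau)_*(\gamma\cdot y)=(\theta\otimes\tau)_*(y),\qquad
y\in K_0(D\otimes B).\]
\end{prop}
\begin{proof}
Put $M=\prod_nM_{k_n}$ and $I=\bigoplus_nM_{k_n}$. By naturality we may assume
that $D=M/I$ and $\theta=\tr_\omega$. Since $B$ is exact, the sequence
\[0\to I\otimes B\to M\otimes B\to D\otimes B\to0\]
is exact.

Lift a projection in $M_r(D\otimes B)$ to a self-adjoint element
$h\in M_r(M\otimes B)$. Then $h^2-h\in M_r(I\otimes B)$. After replacing
finitely many coordinates of $h$ by zero, we have $\|h^2-h\|<1/4$, and
functional calculus gives a projection lifting the original one. So $y$ is the
image of some $\tilde y\in K_0(M\otimes B)$.

Let $\mathrm{ev}_n:M\otimes B\to M_{k_n}\otimes B$ be the $n$-th coordinate.
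The pullback of $\theta\otimes\tau$ to $M\otimes B$ is
$\lim_\omega(\tr_{k_n}\otimes\tau)\circ\mathrm{ev}_n$, as one checks on
elementary tensors. Put $y_n=(\mathrm{ev}_n)_*\tilde y$. By naturality and
\eqref{trace formula},
\[(\theta\otimes\tau)_*(\gamma\cdot y)
=\lim_\omega(\tr_{k_n}\otimes\tau)_*(\gamma\cdot y_n)
=\lim_\omega(\tr_{k_n}\otimes\tau)_*(y_n)
=(\theta\otimes\tau)_*(y).\qedhere\]
\end{proof}

\subsection{Crossed products}

Let $A$ be a separable $\Lambda$-$C^*$-algebra, not necessarily unital, with a
densely defined lower semicontinuous invariant trace. Let $\theta$ be the dual
trace. Put $D=A\rtimes_{\max}\Lambda$, with canonical unitaries $u_g\in M(D)$.

On $D\otimes B$, define $T=\theta\circ(\id\otimes\tau)$. If $d$ has Fourier
coefficients $d_g\in D$, then $T(d^*d)=\sum_g\theta(d_g^*d_g)=T(dd^*)$. So $T$
is a densely defined lower semicontinuous trace.

\begin{lem}\label{coaction}
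The formula $\delta(a\,g)=au_g\otimes\lambda_g$ defines a *-homomorphism
$\delta:A\rtimes_r\Lambda\to D\otimes B$. The map $\delta_*$ commutes with the
action of $\gamma$, and $T\circ\delta=\theta$.
\end{lem}
\begin{proof}
The inclusion $A\to D$ is equivariant when $\Lambda$ acts on $D$ by
$\mathrm{Ad}\,u$. This action is exterior equivalent to the trivial action. The
corresponding equivariant Morita equivalence induces the isomorphism
\[D\rtimes_{\mathrm{Ad}\,u,\,r}\Lambda\to D\otimes B,\qquad
d\,g\mapsto du_g\otimes\lambda_g.\]
The map $\delta$ is the composite of these two maps, so $\delta_*$ commutes
with $\gamma$. Finally, $(\id\otimes\tau)\circ\delta$ is the conditional
expectation onto $A$, which gives $T\circ\delta=\theta$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main MF}]
By lemma \ref{coaction} and proposition \ref{trivial action},
\[\theta_*(\gamma\cdot x)=T_*(\gamma\cdot\delta_*x)=T_*(\delta_*x)
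=\theta_*(x).\]
The last assertion follows from proposition \ref{cited facts} (1).
\end{proof}

\subsection{Discrete subgroups of Lie groups}

Let $G$, $\Gamma$ and $\Lambda$ be as in theorem \ref{main reduction}, and let
$\gamma_\Gamma$ and $\gamma_\Lambda$ be the restrictions of $\gamma_G$. The
group $\Gamma\times\Lambda$ acts on $G$ by $(s,t)g=sgt^{-1}$. Each factor acts
properly, so
\[D_r:=C_0(G)\rtimes_r(\Gamma\times\Lambda)
=(C_0(G)\rtimes\Lambda)\rtimes_r\Gamma
=(C_0(G)\rtimes\Gamma)\rtimes_r\Lambda.\]
The same identities hold for the full crossed product $D$. Thus both
$\gamma_\Gamma$ and $\gamma_\Lambda$ act on $K_0(D_r)$.

\begin{lem}\label{two gammas}
The actions of $\gamma_\Gamma$ and $\gamma_\Lambda$ on $K_0(D_r)$ coincide.
\end{lem}
\begin{proof}
Represent $\gamma_G$ by a cycle $(H,\pi,F)$. By descent in stages \cite{CE},
the two actions are induced by the descents of two cycles for
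$\kk^{\Gamma\times\Lambda}(C_0(G),C_0(G))$. Both cycles have the module
$C_0(G,H)$ and the operator $1\otimes F$. The group acts on them respectively
by
\[((s,t)\xi)(g)=\pi(s)\xi(s^{-1}gt),\qquad
((s,t)\xi)(g)=\pi(t)\xi(s^{-1}gt).\]
The unitary $(W\xi)(g)=\pi(g)\xi(g)$ carries the second action to the first. It
carries $1\otimes F$ to multiplication by $g\mapsto\pi(g)F\pi(g)^{-1}$. The
function $g\mapsto\pi(g)F\pi(g)^{-1}-F$ is bounded, norm continuous and has
compact values. So its product with any element of $C_0(G)$ is compact, and the
two cycles define the same class.
\end{proof}

\begin{proof}[Proof of theorem \ref{main reduction}]
Put $Z=G/\Lambda$, and normalize the Haar measure of $G$ so that $Z$ has volume
one. Let $\Theta$ be its dual trace on $D$ and $D_r$. Let $\theta$ be the dual
trace on $D_0=C(Z)\rtimes_{\max}\Gamma$.

We first realize $D_0$ as a corner of $D$. Complete $C_c(G)$ to a Hilbert
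$C(Z)$-module $\mathcal E$ for the inner product
\[\langle\xi,\eta\rangle(g\Lambda)
=\sum_{t\in\Lambda}\overline{\xi(gt)}\eta(gt).\]
Since $\Lambda$ acts freely and properly, $\mathcal E$ is a
$\Gamma$-equivariant Morita equivalence between $C_0(G)\rtimes\Lambda$ and
$C(Z)$. Hence $D=\calK(\mathcal E\otimes_{C(Z)}D_0)$, and likewise for the
reduced crossed products.

Since $Z$ is compact, there is $c\in C_c(G)$ with $\langle c,c\rangle=1$. The
rank one projection $|c\rangle\langle c|$ is full in $D$, and its corner is
$D_0$. The element $fu_s\in D_0$, where $f\in C(Z)$ and $s\in\Gamma$,
corresponds to $|cf\rangle\langle sc|\,u_s$. The value of $\Theta$ on it is
zero if $s\neq1$, and is $\int_G|c|^2f=\int_Zf$ if $s=1$. So $\Theta$ restricts
to $\theta$ on this corner.

The inclusion $\C\to C(Z)$ followed by the Morita equivalence therefore gives a
map
\[\iota:K_0(C_r^*\Gamma)\to K_0(D_r)\]
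which commutes with $\gamma_\Gamma$ and satisfies $\Theta_*\circ\iota=\tau_*$.

Now apply lemma \ref{coaction} to the $\Lambda$-$C^*$-algebra
$A=C_0(G)\rtimes\Gamma$. The inclusion $D_0\otimes B\to D\otimes B$ is the
inclusion of a full corner. It induces an isomorphism on $K_0$ which commutes
with $\gamma_\Lambda$, and $T$ restricts to $\theta\otimes\tau$. Since $\theta$
is MF, proposition \ref{trivial action} shows that $T_*$ is invariant under
$\gamma_\Lambda$. By lemma \ref{coaction}, so is $\Theta_*$ on $K_0(D_r)$.
Using lemma \ref{two gammas}, we conclude that
\[\tau_*(\gamma_\Gamma\cdot x)=\Theta_*(\gamma_\Gamma\cdot\iota x)
=\Theta_*(\gamma_\Lambda\cdot\iota x)=\Theta_*(\iota x)=\tau_*(x)\]
for every $x\in K_0(C_r^*\Gamma)$. The last assertion follows from proposition
\ref{cited facts}.
\end{proof}

Example \ref{example MF} does not apply to the action of a non-uniform lattice
on $G/\Lambda$, because such an action has no finite orbit. A positive answer
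to the following question would give the Kadison--Kaplansky conjecture for all
torsion-free subgroups of $SL_n(\Z)$.

\begin{quest}
Let $\Gamma\subseteq SL_n(\Z)$ be a subgroup. Is there a cocompact lattice
$\Lambda\subseteq SL_n(\R)$ for which the dual trace on
$C(SL_n(\R)/\Lambda)\rtimes_{\max}\Gamma$ is MF?
\end{quest}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}
\bibitem{AW} C. A. Akemann and M. E. Walter. Unbounded negative definite
functions. \emph{Canad. J. Math. 33} (1981).
\bibitem{AAS1} P. Antonini, S. Azzali and G. Skandalis. Bivariant K-theory with
$\R/\Z$-coefficients and rho classes of unitary representations.
\emph{J. Funct. Anal. 270} (2016).
\bibitem{AAS2} P. Antonini, S. Azzali and G. Skandalis. The Baum--Connes
conjecture localised at the unit element of a discrete group.
\emph{Compos. Math. 156} (2020).
\bibitem{BO} N. P. Brown and N. Ozawa. \emph{$C^*$-algebras and
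finite-dimensional approximations}. Amer. Math. Soc., 2008.
\bibitem{CE} J. Chabert and S. Echterhoff. Twisted equivariant KK-theory and
the Baum--Connes conjecture for group extensions. \emph{K-Theory 23} (2001).
\bibitem{GHW} E. Guentner, N. Higson and S. Weinberger. The Novikov conjecture
for linear groups. \emph{Publ. Math. IH\'ES 101} (2005).
\bibitem{HT} U. Haagerup and S. Thorbj{\o}rnsen. A new application of random
matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group.
\emph{Ann. of Math. 162} (2005).
\bibitem{Kas} G. Kasparov. Equivariant KK-theory and the Novikov conjecture.
\emph{Invent. Math. 91} (1988).
\bibitem{Laf} V. Lafforgue. Propri\'et\'e (T) renforc\'ee et conjecture de
Baum--Connes. In \emph{Quanta of Maths}, Clay Math. Proc. 11, 2010.
\bibitem{Luck} W. L\"uck. The relation between the Baum--Connes conjecture and
the trace conjecture. \emph{Invent. Math. 149} (2002).
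\bibitem{MTY} Q. Ma, S. Tiwari and G. Yu. Decay rate and the Baum--Connes
conjecture for high rank cocompact lattices. arXiv:2612.24252.
\bibitem{Mao} K. Mao. Roe algebras and coarse index maps for spaces with proper
actions of \'etale groupoids. I. arXiv preprint, 2026.
\bibitem{OpenAI} OpenAI. A torsion-free counterexample to the
Kadison--Kaplansky projection conjecture. Preprint, 2026.
\bibitem{Sk} G. Skandalis. Une notion de nucl\'earit\'e en K-th\'eorie
(d'apr\`es J. Cuntz). \emph{K-Theory 1} (1988).
\bibitem{Tu} J.-L. Tu. La conjecture de Novikov pour les feuilletages
hyperboliques. \emph{K-Theory 16} (1999).
\bibitem{Yu} G. Yu. Projections in reduced group $C^*$-algebras with prescribed
trace values in $(0,1)$. arXiv:2610.35674.
\end{thebibliography}

\end{document}
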